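\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rational singularities and point counts]{A short proof of the
point-counting criterion for rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite type $\Z$-scheme whose generic fiber is a local
complete intersection of pure dimension $d$. By theorems of
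Aizenbud--Avni and Glazer, the numbers $p^{-nd}|X(\Z/p^{n}\Z)|$ are
bounded exactly when $X_{\Q}$ is reduced with rational singularities.
We give a short proof of the full statement, primes of bad reduction
included. It rests on one exact sequence on a log resolution and on
elementary estimates for a monomial integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $X$ be a finite type $\Z$-scheme with non-empty generic fiber, and
put $h_{X}(A):=|X(A)|/|A|^{\dim X_{\Q}}$ for a finite ring $A$. When
$X$ is smooth over $\Z$, Hensel's lemma shows that $h_{X}(\Z/p^{n}\Z)$
does not depend on $n\geq1$. Singularities can make it grow. It equals
$p^{\lfloor n/2\rfloor}$ for the double point $x^{2}=0$, and $n+1-n/p$
for the crossing $xy=0$. We will see that, for local complete
intersections, these examples are typical. If the count is unbounded,
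one can detect this either on a multiple component or at a crossing of
two divisors on a resolution.

Throughout, $n\geq1$ unless stated otherwise, and $q$ is a power of a
prime $p$. We write $\Q_{q}$ for the unramified extension of $\Q_{p}$
with residue field $\F_{q}$, and $\Z_{q}$ for its ring of integers.

\subsection{Related work}

The theorem we reprove is the following. The equivalence of its first
three conditions is due to Aizenbud and Avni \cite{AA18}, and the rest
is due to Glazer.

\begin{thm}[{\cite[Theorems 1.4 and 4.1]{Gla19}}]\label{thm:main}
Suppose that the generic fiber of the finite type $\Z$-scheme $X$ is a
local complete intersection of pure dimension $d\geq0$. Each of the
following conditions implies all the others.
\begin{enumerate}
\item[i)] For every fixed $n$, $h_{X}(\Z/p^{n}\Z)\to1$ as $p\to\infty$.
\item[ii)] There is $C$ with $|h_{X}(\Z/p^{n}\Z)-1|<Cp^{-1/2}$ for all
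$n$ and all $p$ outside a fixed finite set.
\item[iii)] $X_{\Qbar}$ is irreducible, and is reduced with rational
singularities.
\item[iv)] $X_{\Qbar}$ is irreducible, and $h_{X}(\Z/p^{n}\Z)$ is
bounded uniformly in $p$ and $n$.
\item[iv$'$)] $X_{\Qbar}$ is irreducible, and
$\sup_{n}h_{X}(\Z_{q}/p^{n}\Z_{q})<\infty$ for every $q$.
\item[v)] $X_{\Qbar}$ is irreducible, and
$\sup_{n}h_{X}(\Z/p^{n}\Z)<\infty$ for all but finitely many $p$.
\end{enumerate}
The last four conditions remain equivalent when irreducibility is
deleted from each of them.
\end{thm}

The proof in \cite{AA18} combines Musta\c{t}\u{a}'s theorem on the
irreducibility of jet schemes \cite{Mus01} with a formula for the count
that is uniform in $p$. The proof in \cite{Gla19} starts from that
result and from the theorem of \cite{AA16} on pushforwards of measures
under (FRS) morphisms. It extends the latter to local bases of bounded
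eccentricity. It then reaches the bad primes through Elkik's deformation
theorem and comparisons of integral models. Cluckers, Glazer and Hendel
\cite{CGH} treat families, using \cite{AA16} and motivic integration.

The closest work to ours studies the poles of Igusa zeta functions by
log resolutions. See \cite[Proposition 3.10]{CMN19} for hypersurfaces,
and Nguyen \cite[Theorem A and its corollary]{Ngu23} for complete
intersections in affine space. For rational singularities, the latter
locates the largest pole over every $p$-adic field, which gives
boundedness in $n$. Related limits and finer estimates appear in
\cite{Ver,Ngu26}.

\subsection{Main results}

We prove the following two estimates directly.
Theorem \ref{thm:main} follows from them and the Lang--Weil bound in a
few lines.

\begin{thm}\label{thm:est}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $X_{\Qbar}$ is non-reduced or has a non-rational singularity,
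then there are $c>0$ and an infinite set $T$ of primes such that
\[
h_{X}(\Z/p^{2n}\Z)\geq cn-1\qquad\text{for all }p\in T\text{ and all }n.
\]
\item If $X_{\Qbar}$ is reduced with rational singularities, then
$\sup_{n}h_{X}(\Z_{q}/p^{n}\Z_{q})<\infty$ for every $q$. Moreover,
there are $C$ and $p_{0}$ such that
\[
|h_{X}(\Z_{q}/p^{n}\Z_{q})-h_{X}(\F_{q})|\leq C/q
\qquad\text{for all }n\text{ and all }q\text{ with }p>p_{0}.
\]
\end{enumerate}
\end{thm}

Part (2) is known \cite{AA18,Gla19}; what we contribute is the proof.
Three choices keep it short.

First, we resolve the ideal of $X$ as it is given, with any number of
generators. The integral model is never changed, and the bad primes
cost only a compactness argument. Second, we estimate the resulting
monomial integrals instead of summing them into a zeta function. One
integration in one variable gives the upper bound. Third, the failure
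of rationality is visible on a divisor that \emph{meets} the main
divisor of the resolution. This crossing gives a lower bound uniform in
$p$, which refutes i) and v) at once.

We use no result of \cite{AA16,AA18,Gla19,Mus01}. Jet schemes, motivic
integration, zeta functions and Elkik's theorem do not appear, and the
case of inversion of adjunction that we need is proved in
Section \ref{sec:crit}. The external inputs are resolution of
singularities, coherent duality, two textbook vanishing theorems and
the Lang--Weil bound. They are recalled in Section \ref{sec:prelim}.

Several ideas are borrowed. The resolution in Section \ref{sec:crit}
and the equivalence (a)$\Leftrightarrow$(c) there are due, for normal
varieties, to Musta\c{t}\u{a} \cite[Theorem 2.1]{Mus01}, who relies on
a theorem of Stevens. Our proof of this equivalence is the adjoint ideal
argument of Ein and Lazarsfeld \cite[Proposition 3.1]{EL97}, a relative
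of the Koll\'ar--Shokurov connectedness lemma; see \cite{Tak10} for
higher codimension. The coordinates in Lemma \ref{lem:count} are those
of Igusa and Denef \cite{Igu00,Den87}, used for ideals in \cite{VZG08}.
The growth at a crossing is the familiar source of double poles in their
theory. The count in the non-reduced case is an arithmetic form of the
tangent space argument in \cite[Proposition 1.7]{Mus01}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries in algebraic geometry}

A reduced finite type scheme $V$ over a field of characteristic $0$ has
\emph{rational singularities} if
$\cO_{V}\to R\tau_{*}\cO_{\widetilde{V}}$ is a quasi-isomorphism for
one, equivalently every, resolution $\tau:\widetilde{V}\to V$. The
property is local. By faithfully flat base change, it holds for $V$ if
and only if it holds for $V\times\mathbb{P}^{k}$. Like reducedness, it
is unaffected by extending the ground field, so we work over $\Q$.

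\begin{thm}[Hironaka \cite{Hir64}]\label{thm:hir}
Let $F$ be a reduced Cartier divisor on an integral $\Q$-variety $B$.
Let $U\supseteq B\setminus F$ be an open set such that $U$ is smooth
and $U\cap F$ is smooth and dense in $F$. Then there is a projective
birational morphism $\rho:Y\to B$, an isomorphism over $U$, such that
$Y$ is smooth, $\rho^{*}F$ has simple normal crossing support, and the
strict transform of $F$ is smooth.
\end{thm}

Write $dx=dx_{1}\wedge\dots\wedge dx_{M}$ for the standard form on
$\A^{M}$. The next statement is the local vanishing theorem over an
affine base. It descends from $\mathbb{C}$ to $\Q$ by flat base change.

\begin{thm}[{\cite[Section 9.4.A]{Laz04}}]\label{thm:van}
Let $\pi:Y\to\A_{\Q}^{M}$ be a log resolution of a non-zero ideal $I$.
Write $I\cO_{Y}=\cO_{Y}(-D)$ and $K=\dv(\pi^{*}dx)$. Then
$H^{1}(Y,\cO_{Y}(K-rD))=0$ for every integer $r\geq1$.
\end{thm}

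A local complete intersection is Gorenstein: it is Cohen--Macaulay, and
its dualizing sheaf $\omega$ is invertible. If $F$ is an effective
Cartier divisor on $B$, then $F$ is Gorenstein if and only if $B$ is
Gorenstein along $F$. In that case there is an adjunction isomorphism
$\omega_{B}(F)|_{F}\simeq\omega_{F}$, which is the Poincar\'e residue
wherever $B$ and $F$ are smooth (see \cite[Proposition 5.73]{KM98}).

We also need Kempf's criterion \cite[p.~50]{KKMS73}. We recall its proof
to make clear that normality is not assumed.

\begin{lem}\label{lem:kempf}
Let $V$ be a reduced, equi-dimensional Gorenstein scheme of finite type
over $\Q$, with a resolution $\tau:\widetilde{V}\to V$. Then $V$ has
rational singularities if and only if the local generators of
$\omega_{V}$ pull back to regular forms on $\widetilde{V}$.
\end{lem}

\begin{proof}
By Grothendieck duality, the anti-equivalence
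$R\mathcal{H}om(-,\omega_{V})$ takes
$\cO_{V}\to R\tau_{*}\cO_{\widetilde{V}}$ to the trace map
$R\tau_{*}\omega_{\widetilde{V}}\to\omega_{V}$. The
Grauert--Riemenschneider theorem \cite[Theorem 4.3.9]{Laz04} says that
$R^{i}\tau_{*}\omega_{\widetilde{V}}=0$ for $i>0$. So the trace is the
inclusion $\tau_{*}\omega_{\widetilde{V}}\subseteq\omega_{V}$ of sheaves
of rational forms. The stated condition means that this inclusion is an
equality.
\end{proof}

\subsection{Some facts on point counts and $p$-adic integrals}

\begin{thm}[Lang--Weil \cite{LW54}]\label{thm:LW}
Let $W$ be a finite type $\Z$-scheme with $\dim W_{\Q}\leq e$, and let
$\kappa$ be the number of $e$-dimensional irreducible components of
$W_{\Qbar}$.
\begin{enumerate}
\item $|W(\F_{q})|=O(q^{e})$ for all powers $q$ of all large primes.
\item $|W(\F_{p})|=(\kappa+O(p^{-1/2}))p^{e}$ for $p$ in an infinite
set of primes. If $\kappa=1$, this holds for all large primes.
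\end{enumerate}
The implied constants depend only on $W$ and $e$.
\end{thm}

In (2) one takes the large primes that split completely in a number
field over which each of the $\kappa$ components is defined.

Normalize the absolute value and the Haar measure on $\Q_{q}$ by
$|p|=q^{-1}$ and $\vol(\Z_{q})=1$. A top form $\eta=u\,dy$ on a
$\Q_{q}$-analytic manifold defines a measure $|\eta|=|u|\,|dy|$,
independent of the coordinates $y$. Fix integers $M\geq r\geq2$. For
$\alpha,\beta\in\Z_{\geq0}^{M}$ and any $n\in\Z$, put
\[
J_{n}(\alpha,\beta):=q^{nr}
\int_{\{y\in(p\Z_{q})^{M}\,:\,|y^{\alpha}|\leq q^{-n}\}}
|y^{\beta}|\,|dy|.
\]

\begin{lem}\label{lem:int}
The integral $J_{n}=J_{n}(\alpha,\beta)$ satisfies the following.
\begin{enumerate}
\item If $\beta_{j}\geq r\alpha_{j}$ for all $j$, then
$J_{n}\leq q^{-M}$ for all $n\in\Z$.
\item If $(\alpha_{1},\beta_{1})=(1,r-1)$ and
$\beta_{j}\geq r\alpha_{j}$ for $j\geq2$, then $J_{n}\leq q^{1-M}$ for
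all $n\in\Z$.
\item If $\alpha=(1,a,0,\dots,0)$ and $\beta=(r-1,b,0,\dots,0)$ with
$b<ra$, then $J_{n}\geq\frac{1}{4}\lfloor(n-1)/a\rfloor\,q^{2-M}$ for
all $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The integrand is at most $|y^{\alpha}|^{r}\leq q^{-nr}$, on a set of
volume at most $q^{-M}$.

(2) Fix non-zero $y_{2},\dots,y_{M}$ and put
$w=\prod_{j\geq2}|y_{j}|^{\alpha_{j}}$. Then $y_{1}$ is confined to
$|y_{1}|\leq q^{-n}/w$, a set of volume at most $q^{-n}/w$. There the
integrand is at most $(q^{-n}/w)^{r-1}w^{r}$. So the integral over
$y_{1}$ is at most $q^{-nr}$. The other variables range over a set of
volume $q^{1-M}$.

(3) There are $\lfloor(n-1)/a\rfloor$ pairs of integers $s,t\geq1$ with
$s+at=n$. Each pair satisfies $rs+(b+1)t\leq rn$, so the set
$\{|y_{1}|=q^{-s},\ |y_{2}|=q^{-t}\}$ contributes
\[
q^{nr}(1-q^{-1})^{2}q^{-rs-(b+1)t}q^{2-M}\geq\tfrac{1}{4}q^{2-M}.\qedhere
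\]
\end{proof}

\section{A numerical criterion for rational singularities}\label{sec:crit}

Let $Z\subset\A_{\Q}^{M}$ be a non-empty reduced local complete
intersection of pure codimension $r\geq2$, with ideal $I$. Let
$\sigma:B\to\A_{\Q}^{M}$ be the blow-up of $I$, and let $F$ be its
exceptional divisor. Since $I$ is locally generated by a regular
sequence, $F$ is a Zariski locally trivial $\mathbb{P}^{r-1}$-bundle
over $Z$. Hence $F$ is reduced and Gorenstein, and $B$ is Gorenstein.
Both are smooth on $U:=B\setminus\sigma^{-1}(Z^{\sing})$. The complement
of $U$ is nowhere dense in $F$, so it has codimension at least $2$ in
$B$. In particular $B$ is normal, by Serre's criterion.

Take $\rho:Y\to B$ from Theorem \ref{thm:hir} and put
$\pi=\sigma\circ\rho$. This is a log resolution of $I$ and an
isomorphism over the complement of $Z$. Let $E$ be the strict transform
of $F$, which we call the \emph{main divisor}. It is smooth, possibly
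disconnected, and
\begin{equation}\label{eq:dim}
\pi(E)=Z,\qquad\dim\big(E\cap\pi^{-1}(Z^{\sing})\big)\leq M-2.
\end{equation}
Let $E_{1},\dots,E_{k}$ be the remaining components of $\pi^{-1}(Z)$.
Away from $Z^{\sing}$, the map $\pi$ is the blow-up of a smooth center
of codimension $r$. Therefore $I\cO_{Y}=\cO_{Y}(-D)$ and
$\dv(\pi^{*}dx)=K$, where
\begin{equation}\label{eq:DK}
D=\rho^{*}F=E+\sum_{i}a_{i}E_{i},\qquad K=(r-1)E+\sum_{i}b_{i}E_{i},
\end{equation}
with $a_{i}\geq1$ and $b_{i}\geq0$.

\begin{prop}\label{prop:crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ has rational singularities.
\item[(b)] $b_{i}\geq ra_{i}$ for every $i$ such that $E_{i}$ meets $E$.
\item[(c)] $b_{i}\geq ra_{i}$ for every $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Delta:=K-rD+E=\sum_{i}(b_{i}-ra_{i})E_{i}$. Condition (c) says
that $\Delta\geq0$. Because the crossings are normal, no two of the
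divisors $E_{i}|_{E}$ share a component, so (b) says that
$\Delta|_{E}\geq0$. Clearly (c) implies (b).

(a)$\Leftrightarrow$(b). Let $t$ be a local equation of $F$ in $B$. The
form $\theta=\sigma^{*}dx/t^{r}$ is a local generator of
$\omega_{B}(F)$. Indeed, this holds on $U$ by the formula for a smooth
blow-up, and $B\setminus U$ has codimension at least $2$ in the normal
variety $B$. By adjunction, $\Res_{F}\theta$ is a local generator of
$\omega_{F}$.

The map $E\to F$ is a resolution, and $\rho$ is an isomorphism at the
generic points of $E$. So $\Res_{F}\theta$ pulls back to
$\Res_{E}(\rho^{*}\theta)$. The form $\rho^{*}\theta$ has divisor
$K-rD=\Delta-E$, so this residue has divisor $\Delta|_{E}$. By
Lemma \ref{lem:kempf}, (b) holds if and only if $F$ has rational
singularities. As $F$ is a projective bundle over $Z$, this is
equivalent to (a).

(b)$\Rightarrow$(c). Consider the exact sequence
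\[
0\longrightarrow\cO_{Y}(K-rD)\longrightarrow\cO_{Y}(\Delta)
\longrightarrow\cO_{E}(\Delta|_{E})\longrightarrow0.
\]
By (b), the constant function $1$ is a section of the last sheaf. By
Theorem \ref{thm:van} it lifts to a rational function $g$ on $Y$ with
\[
\dv(g)+\Delta\geq0,\qquad g|_{E}=1.
\]
As a function on $\A_{\Q}^{M}$, $g$ is regular outside $Z$. Since
$r\geq2$, it is a polynomial. Since $\pi(E)=Z$, this polynomial equals
$1$ on $Z$. Every $E_{i}$ maps into $Z$, so $g$ has order $0$ along
every $E_{i}$. The inequality $\dv(g)+\Delta\geq0$ now gives
$\Delta\geq0$.
\end{proof}

\section{Proof of the main theorem}

We first deduce Theorem \ref{thm:main} from Theorem \ref{thm:est}, whose
two parts are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Begin with iii), iv), iv$'$) and v), with irreducibility deleted. Assume
iii). Theorem \ref{thm:est}(2) gives iv$'$). Together with
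Theorem \ref{thm:LW}(1), it also bounds $h_{X}(\Z/p^{n}\Z)$ uniformly
for all $n$ and all large $p$. The finitely many remaining primes are
covered by iv$'$), so iv) holds. Each of iv) and iv$'$) implies v), and
v) implies iii) by Theorem \ref{thm:est}(1). So these four conditions
are equivalent, with or without irreducibility.

Now restore irreducibility. Condition iii) implies ii) by
Theorems \ref{thm:est}(2) and \ref{thm:LW}(2), and ii) implies i).
Assume i). The conclusion of Theorem \ref{thm:est}(1) is then
impossible, as one sees by fixing $n>2/c$ and letting $p\to\infty$ in
$T$. Hence $X_{\Qbar}$ is reduced with rational singularities. By i) for
$n=1$ and Theorem \ref{thm:LW}(2), it has exactly one component of
dimension $d$. Being equi-dimensional, it is irreducible, so iii) holds.
\end{proof}

Both parts of Theorem \ref{thm:est} use one counting lemma. For
$\xi\in X(\F_{q})$, let $h_{\xi}(n)$ be $q^{-nd}$ times the number of
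points of $X(\Z_{q}/p^{n}\Z_{q})$ that reduce to $\xi$. Thus
\[
h_{X}(\Z_{q}/p^{n}\Z_{q})=\sum_{\xi\in X(\F_{q})}h_{\xi}(n).
\]
The number $h_{\xi}(n)$ can be computed in any open neighborhood of
$\xi$, because $\Z_{q}/p^{n}\Z_{q}$ is local. This will let us assume
that $X$ is affine.

For affine $X$ we write
$X=\Spec\Z[x_{1},\dots,x_{M}]/(f_{1},\dots,f_{m})$ and $r=M-d$. Adding
variables together with equations that set them to zero, we arrange
$r\geq2$. No condition is imposed on $m$.

If moreover $Z:=X_{\Q}$ is reduced, take $\pi:Y\to\A_{\Q}^{M}$ as in
Section \ref{sec:crit}. For a suitable $N$, these data spread out over
$\Z[1/N]$, and we keep the same notation. That is, $\pi$ is projective,
$Y$ is smooth, $E+\sum E_{i}$ has relative simple normal crossings,
$(f_{1},\dots,f_{m})\cO_{Y}=\cO_{Y}(-D)$, and $\dv(\pi^{*}dx)=K$, with
$D$ and $K$ as in \eqref{eq:DK}.

To a point $z$ of $Y$ we attach a list of $M$ pairs
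$(\alpha_{j},\beta_{j})$. It starts with $(1,r-1)$ if $z\in E$,
continues with $(a_{i},b_{i})$ for each $E_{i}$ through $z$, and is
completed by pairs $(0,0)$. Put $J_{n}(z):=J_{n}(\alpha,\beta)$.

\begin{lem}\label{lem:count}
Let $X$ be affine with $X_{\Q}$ reduced.
\begin{enumerate}
\item For every $q$ there are a constant $C_{q}$, a finite set
$P\subset Y(\Q_{q})$ and integers $e_{z}$, for $z\in P$, such that for
all $n$
\[
h_{X}(\Z_{q}/p^{n}\Z_{q})\leq C_{q}\sum_{z\in P}J_{n+e_{z}}(z).
\]
\item If $p\nmid N$, then for all $\xi\in X(\F_{q})$ and all $n$
\[
h_{\xi}(n)=\sum_{z\in Y(\F_{q}),\ \pi(z)=\xi}J_{n}(z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\|f\|=\max_{l}|f_{l}|$ and
$\Omega=\pi^{-1}(\Z_{q}^{M})\subset Y(\Q_{q})$. The set $\Omega$ is
open, and it is compact because $\pi$ is proper. A residue class modulo
$p^{n}$ has volume $q^{-nM}$, and $\pi$ is an analytic isomorphism
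outside sets of measure zero. Hence
\begin{equation}\label{eq:vol}
\begin{split}
h_{X}(\Z_{q}/p^{n}\Z_{q})
&=q^{nr}\vol\{x\in\Z_{q}^{M}:\|f(x)\|\leq q^{-n}\}\\
&=q^{nr}\int_{\Omega\cap\{\|f\circ\pi\|\leq q^{-n}\}}|\pi^{*}dx|.
\end{split}
\end{equation}

(1) At $z\in\Omega$, extend local equations of those among
$E,E_{1},\dots,E_{k}$ that contain $z$ to coordinates $y$ centered at
$z$. Then
\begin{equation}\label{eq:mono}
f_{l}\circ\pi=u_{l}\,y^{\alpha},\qquad\pi^{*}dx=u\,y^{\beta}dy,
\end{equation}
where $u$ and the $u_{l}$ are regular at $z$, and $u$ and at least one
$u_{l}$ are units there. So $|u|$ and $\max_{l}|u_{l}|$ are non-zero
constants on a small polydisc around $z$ in $\Omega$. After rescaling
$y$, this polydisc is $(p\Z_{q})^{M}$, and on it
$\|f\circ\pi\|=q^{e_{z}}|y^{\alpha}|$ for some $e_{z}\in\Z$. Its
contribution to \eqref{eq:vol} is $J_{n+e_{z}}(z)$ times a constant
independent of $n$. Finitely many such polydiscs cover $\Omega$.

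(2) By properness, $\Omega=Y(\Z_{q})$. We obtain $h_{\xi}(n)$ by
restricting \eqref{eq:vol} to the residue discs of the points
$z\in Y(\F_{q})$ above $\xi$. At such a point, the local equations of
the divisors extend to \'etale coordinates $y$ on $Y_{\Z_{q}}$ vanishing
at $z$, and \eqref{eq:mono} holds in the local ring at $z$. By Hensel's
lemma, $y$ identifies the residue disc with $(p\Z_{q})^{M}$. Units of
the local ring have absolute value $1$ on this disc, so the disc
contributes exactly $J_{n}(z)$.
\end{proof}

\subsection{Boundedness implies rational singularities}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:est}(1)]
Some affine open subscheme of $X$ satisfies the same hypothesis, and it
has no more points than $X$. So we may assume that $X$ is affine,
presented as above.

\textbf{Case 1:} $X_{\Q}$ is reduced. By Proposition \ref{prop:crit},
some $E_{i}$ meets $E$ and has $b_{i}<ra_{i}$. The $\Z[1/N]$-scheme
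\[
W:=(E\cap E_{i})\setminus\bigcup_{j\neq i}E_{j}
\]
has non-empty generic fiber of dimension $M-2$. By
Theorem \ref{thm:LW}(2), we have $|W(\F_{p})|\geq p^{M-2}/2$ for an
infinite set $T$ of primes $p\nmid N$. For $p\in T$,
Lemmas \ref{lem:count}(2) and \ref{lem:int}(3) give
\[
h_{X}(\Z/p^{2n}\Z)\geq\sum_{z\in W(\F_{p})}J_{2n}(z)
\geq\frac{1}{8}\left\lfloor\frac{2n-1}{a_{i}}\right\rfloor
\geq\frac{n}{4a_{i}}-1.
\]

\textbf{Case 2:} $X_{\Q}$ is not reduced. Being Cohen--Macaulay, it has
no embedded points, so it is non-reduced at the generic point of some
component. By the Jacobian criterion, all $r\times r$ minors of the
Jacobian matrix $df$ vanish on that component. Give its closure in $X$
the reduced structure, and let $W$ be the open part of this closure that
is smooth over $\Z$. Then $W$ is non-empty of relative dimension $d$,
and the minors are zero on $W$. By Theorem \ref{thm:LW}(2), we have
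$|W(\F_{p})|\geq p^{d}/2$ for an infinite set $T$ of primes.

Let $p\in T$. By Hensel's lemma, $W(\Z_{p})\subset\Z_{p}^{M}$ contains
at least $p^{nd}/2$ points that are distinct modulo $p^{n}$. At each
such point $x$, the matrix $df_{x}$ has rank less than $r$. Its kernel
is therefore a direct summand of $\Z_{p}^{M}$ of rank at least $d+1$.
For $v$ in this kernel,
\[
f(x+p^{n}v)\equiv f(x)+p^{n}df_{x}(v)=0\pmod{p^{2n}}.
\]
This gives at least $p^{n(d+1)}$ points of $X(\Z/p^{2n}\Z)$ congruent to
$x$ modulo $p^{n}$. Summing over $x$, we get
\[
h_{X}(\Z/p^{2n}\Z)\geq p^{-2nd}\cdot\tfrac{1}{2}p^{nd}\cdot p^{n(d+1)}
=\tfrac{1}{2}p^{n}\geq n.\qedhere
\]
\end{proof}

\subsection{Rational singularities imply boundedness}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:est}(2)]
\textbf{Step 1:} Reduction to the affine case. Let $\Sigma\subset X$ be
the closed set where $X\to\Spec\Z$ is not smooth, and put
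$s(q,n):=\sum_{\xi\in\Sigma(\F_{q})}h_{\xi}(n)$. Hensel's lemma gives
$h_{\xi}(n)=q^{-d}$ for $\xi\notin\Sigma(\F_{q})$, so
\[
h_{X}(\Z_{q}/p^{n}\Z_{q})-h_{X}(\F_{q})=s(q,n)-s(q,1).
\]
It therefore suffices to prove two bounds:
\begin{enumerate}
\item[(A)] for every $q$, the sum $\sum_{\xi\in X(\F_{q})}h_{\xi}(n)$ is
bounded in $n$;
\item[(B)] $s(q,n)=O(1/q)$, uniformly in $n$ and in the powers $q$ of
large primes.
\end{enumerate}
Both sums are subadditive with respect to a finite affine open cover of
$X$. On a member of the cover with empty generic fiber, some positive
integer $L$ is zero. That member has no points over
$\Z_{q}/p^{n}\Z_{q}$ unless $p^{n}\mid L$, so it affects neither bound.
We may thus assume that $X$ is affine, presented as above.

\textbf{Step 2:} The affine case. By Proposition \ref{prop:crit}, we
have $b_{i}\geq ra_{i}$ for all $i$. Parts (1) and (2) of
Lemma \ref{lem:int} then give, for all $n\in\Z$,
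\[
J_{n}(z)\leq q^{-M}\quad\text{if }z\notin E,\qquad\qquad
J_{n}(z)\leq q^{1-M}\quad\text{if }z\in E.
\]
Now (A) follows from Lemma \ref{lem:count}(1).

For (B), let $G=\pi^{-1}(\Sigma)$, a closed subset of $Y$ over
$\Z[1/N]$. Its generic fiber is $\pi^{-1}(Z^{\sing})$, which has
dimension at most $M-1$. By \eqref{eq:dim}, the generic fiber of
$G\cap E$ has dimension at most $M-2$. For large $p$,
Lemma \ref{lem:count}(2) and Theorem \ref{thm:LW}(1) yield
\[
s(q,n)=\sum_{z\in G(\F_{q})}J_{n}(z)
\leq|G(\F_{q})|\,q^{-M}+|(G\cap E)(\F_{q})|\,q^{1-M}=O(1/q).\qedhere
\]
\end{proof}

\end{document}
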